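# A SHORT PROOF OF THE CORRESPONDENCE BETWEEN NON SYMMETRIC DIRICHLET FORMS AND SUB-MARKOVIAN SEMIGROUPS ON SEMIFINITE VON NEUMANN ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guido, Isola and Scarlatti proved that the Markov property of a coercive closed form over a semifinite von Neumann algebra can be read equivalently from the form, its semigroup, its resolvent or its generator. We derive their theorem from one trace lemma by a single cycle of four implications. No approximating forms, no invariance theorem for convex sets and no formula relating the semigroup to the resolvent are used.

## Introduction.

Symmetric Dirichlet forms with respect to a trace were studied by S. Albeverio and R. Høegh-Krohn [AH], and later by E.B. Davies and J.M. Lindsay [DL]. The symmetry assumption was removed by D. Guido, T. Isola and S. Scarlatti [GIS], who followed the commutative theory of Z.M. Ma and M. Röckner [MR]. Their main result [GIS, Theorems 2.2 and 2.3] is the equivalence of four Markov conditions: $(a)$ on the form, $(b)$ on the semigroup, $(c)$ on the resolvent and $(d)$ on the generator.

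The shortest earlier route to this result that we know goes through E.M. Ouhabaz's criterion for the invariance of a closed convex set ([O1], [O2, Section 2.1]), applied to $\{0\le x\le 1\}$. Condition $(d)$ is then reached through the generator criterion of H. Brezis and A. Pazy ([BP], see also [Sh]) for a second set, $\{x\le1\}$. Both this route and that of [GIS] first establish $(b)\Leftrightarrow(c)$, which involves rebuilding the semigroup from its resolvent. Afterwards they prove a separate equivalence for the form.

In this paper we show that the first stage can be dropped, by proving the implications in the order
$$(a)\Rightarrow(b)\Rightarrow(d)\Rightarrow(c)\Rightarrow(a).$$
The semigroup and the resolvent are never adjacent in this cycle. Each is compared only with the generator or the form, through its defining equation, and each implication comes from one substitution in Lemma 2.4. The individual estimates have precedents, which are credited in Remark 2.6. Our contribution is the shorter proof in which these four substitutions suffice.

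Section 1 fixes the notation and lists the standard facts we use. Section 2 contains the theorems, their proofs and a comparison with the earlier arguments.

## Section 1. Preliminaries.

Let $\mathcal A$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $L^p=L^p(\mathcal A,\tau)$. We write $(x,y)=\tau(x^*y)$ and $\|x\|$ for the scalar product and the norm of $L^2$. A subscript $h$ denotes the self-adjoint part of a space, so that $H:=L^2_h$ is a real Hilbert space.

We need two facts from non commutative integration ([Se], [N]). First, if $x\in H$ has spectral measure $e_x$ and $f\ge0$ is a Borel function, then $\tau(f(x))=\int f\,d(\tau\circ e_x)$. Thus the operators $x^\pm$, $(x-1)^+$ and $x^\pm\wedge n$, defined by functional calculus, belong to $H$, and $x^\pm\wedge n\to x^\pm$ in $H$ as $n\to\infty$. Second,
$$\tau(ab)\ge0\quad\text{for } a,b\ge0,\tag{1.1}$$
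whenever $a,b\in L^2$, or $a\in L^1$ and $b\in\mathcal A$.

**1.1 Definition.** Let $\mathcal E$ be a sesquilinear form, linear in the second variable, on a dense $*$-invariant subspace $\mathcal D(\mathcal E)$ of $L^2$, with $\mathcal E(x^*,y^*)=\overline{\mathcal E(x,y)}$. Put $V:=\mathcal D(\mathcal E)_h$. We call $\mathcal E$ a *coercive closed form* if

$(i)$ $\mathcal E(x,x)\ge0$ for $x\in V$;

$(ii)$ $V$ is complete in the norm $\|x\|_V:=(\mathcal E(x,x)+\|x\|^2)^{1/2}$;

$(iii)$ there is a constant $K$ with $|\mathcal E(x,y)|\le K\|x\|_V\|y\|_V$ for $x,y\in V$.

Then $V$ is a real Hilbert space, and $\mathcal E$ is real valued on it. Condition $(iii)$ is the weak sector condition. No symmetry is assumed.

The objects appearing in the main theorem are defined by the following classical result, in which the order of $L^2$ plays no role ([MR, Chapter I, Sections 1 and 2], [K, Chapters VI and IX]).

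**1.2 Theorem.** *Let $\mathcal E$ be a coercive closed form. Let $\mathcal D(L)$ consist of the $y\in\mathcal D(\mathcal E)$ for which there is an element $Ly\in L^2$ with*
$$\mathcal E(z,y)=-(z,Ly),\qquad z\in\mathcal D(\mathcal E).\tag{1.2}$$
*Then $L$ generates a strongly continuous contraction semigroup $\{T_t\}$. In particular, $\mathcal D(L)$ is dense and invariant under $T_t$. The resolvent $G_\alpha=(\alpha-L)^{-1}$, $\alpha>0$, satisfies $\|\alpha G_\alpha\|\le1$, and $\alpha G_\alpha\to I$ strongly as $\alpha\to\infty$. The coercive closed form $\mathcal E^\dagger(x,y):=\overline{\mathcal E(y,x)}$ gives rise in the same way to $L^*$, $T_t^*$ and $G_\alpha^*$.*

By (1.2), $L$ commutes with the involution. Hence so do $G_\alpha$ and $T_t$, since a semigroup is determined by its generator. We may therefore work in $H$, where $\mathcal D(L)_h$ is dense.

## Section 2. The four Markov conditions.

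We recall the definitions of [GIS], state the two theorems, and then prove them.

**2.1 Definition.** Put $C:=\{c\in H:0\le c\le1\}$, and $Px:=x^+\wedge1$ for $x\in H$.

$(i)$ A bounded operator on $L^2$ is *sub-Markovian* if it maps $C$ into $C$. A semigroup is called so when every $T_t$ is, and a resolvent when every $\alpha G_\alpha$ is.

$(ii)$ $L$ is a *Dirichlet operator* if $(Lx,(x-1)^+)\le0$ for all $x\in\mathcal D(L)_h$.

$(iii)$ $\mathcal E$ is *$1/2$-Dirichlet* if every $x\in V$ satisfies $Px\in V$ and
$$\mathcal E(x-Px,\,x+Px)\ge0 .$$
It is *Dirichlet* if, in addition, $\mathcal E(x+Px,\,x-Px)\ge0$ for all $x\in V$.

**2.2 Theorem.** *For a coercive closed form $\mathcal E$ on $L^2(\mathcal A,\tau)$, the following conditions are equivalent:*

$(a)$ *$\mathcal E$ is $1/2$-Dirichlet.*

$(b)$ *$\{T_t\}$ is sub-Markovian.*

$(c)$ *$\{G_\alpha\}$ is sub-Markovian.*

$(d)$ *$L$ is a Dirichlet operator.*

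**2.3 Theorem.** *For such a form, the following conditions are also equivalent to one another:*

$(a)$ *$\mathcal E$ is Dirichlet.*

$(b)$ *$\{T_t\}$ and $\{T_t^*\}$ are both sub-Markovian.*

$(c)$ *$\{G_\alpha\}$ and $\{G_\alpha^*\}$ are both sub-Markovian.*

$(d)$ *$L$ and $L^*$ are both Dirichlet operators.*

Products of non commuting elements occur only in the next lemma.

**2.4 Lemma.** *Let $x\in H$ and $u:=(x-1)^+$. For every $c\in H\cap\mathcal A$ with $c\le1$,*
$$(u,\,x-c)\ge\|u\|^2.\tag{2.1}$$
*For every $c\in C$,*
$$(x-Px,\,Px-c)\ge0.\tag{2.2}$$
*In particular, $d(x):=\|x-Px\|$ is the distance from $x$ to $C$.*

**Proof.** Since $0\le u\le x^2$, we have $u\in L^1$. Functional calculus gives
$$ux=u^2+u,\qquad x-Px=u-x^-,\qquad u\,(Px)=u,\qquad x^-(Px)=0 .$$
Therefore
$$(u,x-c)=\|u\|^2+\tau(u(1-c)),\qquad (x-Px,Px-c)=\tau(u(1-c))+\tau(x^-c),$$
and (1.1) gives both inequalities. Finally $Px\in C$, and for $c\in C$ inequality (2.2) yields
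$$\|x-c\|^2=\|(x-Px)+(Px-c)\|^2\ge\|x-Px\|^2.\qquad\square$$

**Proof of Theorem 2.2.**

$(a)\Rightarrow(b)$. Let $x\in\mathcal D(L)_h$. By (1.2) and $(a)$,
$$-2(x-Px,Lx)=\mathcal E(x-Px,x+Px)+\mathcal E(x-Px,x-Px)\ge0 .$$
Since $Px\in C$, as $s\downarrow0$ we get
$$d(T_sx)^2\le\|T_sx-Px\|^2=d(x)^2+2s\,(x-Px,Lx)+o(s)\le d(x)^2+o(s).$$
The same holds with $T_tx$ in place of $x$. Thus the continuous function $t\mapsto d(T_tx)^2$ has upper right derivative $\le0$ at every $t\ge0$, and so is non increasing. The inequality $d(T_tx)\le d(x)$ extends by density to all $x\in H$. For $x\in C$ it gives $T_tx=PT_tx\in C$.

$(b)\Rightarrow(d)$. Let $x\in\mathcal D(L)_h$ and $u=(x-1)^+$. Since $Px\in C$ and $x^-\wedge n\in nC$, the operators
$$c_n:=T_t(Px)-T_t(x^-\wedge n)$$
are bounded and satisfy $c_n\le1$. They converge in $H$ to $T_t(Px-x^-)=T_tx-T_tu$. Taking $c=c_n$ in (2.1) and letting $n\to\infty$, we obtain
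$$(u,\,x-T_tx)\ge\|u\|^2-(u,T_tu)\ge0,$$
because $T_t$ is a contraction. Dividing by $t$ and letting $t\downarrow0$ gives $(u,Lx)\le0$.

$(d)\Rightarrow(c)$. Let $c\in H\cap\mathcal A$ with $c\le1$, and put $x:=\alpha G_\alpha c$ and $u=(x-1)^+$. Then $Lx=\alpha(x-c)$, so by (2.1)
$$\alpha\|u\|^2\le(u,Lx)\le0 .$$
Hence $u=0$, that is, $\alpha G_\alpha c\le1$. For $c\in C$ this applies both to $c$ and to $-nc$, and gives $-1/n\le\alpha G_\alpha c\le1$ for every $n$. Thus $\alpha G_\alpha c\in C$.

$(c)\Rightarrow(a)$. Let $x\in V$, $p:=Px$ and $c_n:=nG_np\in C\cap V$. By (1.2),
$$\mathcal E(z,c_n)=n\,(z,\,p-c_n),\qquad z\in V.\tag{2.3}$$
Choosing $z=x-c_n$ and using (2.2), we find
$$\mathcal E(x-c_n,c_n)=n\,(x-p,\,p-c_n)+n\,\|p-c_n\|^2\ge0 .$$
Consequently
$$\|c_n\|_V^2\le\mathcal E(x,c_n)+\|c_n\|^2\le K\|x\|_V\|c_n\|_V+\|p\|^2 .$$
So $\{c_n\}$ is bounded in the Hilbert space $V$, and a subsequence converges weakly in $V$. Its limit is $p$, because $c_n\to p$ in $H$. This proves that $p\in V$.

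We may now choose $z=x-p$ in (2.3). By (2.2) we get $\mathcal E(x-p,c_n)\ge0$, and in the weak limit $\mathcal E(x-p,p)\ge0$. Therefore
$$\mathcal E(x-p,x+p)=\mathcal E(x-p,x-p)+2\,\mathcal E(x-p,p)\ge0 .\qquad\square$$

**Proof of Theorem 2.3.** On $V$ we have $\mathcal E^\dagger(x,y)=\mathcal E(y,x)$. So $\mathcal E$ is Dirichlet exactly when $\mathcal E$ and $\mathcal E^\dagger$ are both $1/2$-Dirichlet. Apply Theorem 2.2 to each of them. $\square$

**2.5 Remark.** The cycle passes through two further conditions, which are therefore also equivalent to those of Theorem 2.2. The last implication proves that $PV\subset V$ and $\mathcal E(x-Px,Px)\ge0$ for $x\in V$. The first uses only that $(x-Px,Lx)\le0$ for $x\in\mathcal D(L)_h$, which can be checked without knowing that $Px\in V$.

**2.6 Remark.** The ingredients have the following origins.

- The reading of a truncation as a nearest point map is standard in the non commutative theory; see for instance [Ci] and [W].
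- The inequality $(x-Px,Lx)\le0$ belongs to the invariance theory of [BP].
- The squared distance to a convex set is differentiated along the flow by W. Arendt, D. Dier and E.M. Ouhabaz [ADO]. Their non autonomous setting calls for regularization in time and weak compactness. Here a one-sided estimate on $\mathcal D(L)$ is enough.
- The implications $(b)\Rightarrow(d)\Rightarrow(c)$ are condensed versions of arguments in [MR, Chapter I, Section 4] and [GIS].
- The idea of bounding $nG_nPx$ in the form norm is Ouhabaz's ([O1], [O2]).

**2.7 Remark.** We finally list what has been removed from the earlier proofs.

The proof in [GIS] consists of two lemmas and seven implications among six conditions. It imports the Yosida approximation of $T_t$. It also imports three results on the approximating forms $\mathcal E^{(\beta)}$: a uniform sector estimate, a description of $\mathcal D(\mathcal E)$, and the convergence $\mathcal E^{(\beta)}\to\mathcal E$. None of these imported results is used above, and neither is the weak$^*$ argument showing that $C$ is closed.

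The route through convex sets, written out in full, needs the trace computations of Lemma 2.4 and the estimate in $(c)\Rightarrow(a)$, as we do. It also needs:

- the converse half of the form criterion;
- the Laplace formula $G_\alpha=\int_0^\infty e^{-\alpha t}T_t\,dt$, with the stability of closed convex sets under such averages;
- the exponential formula $T_t=\lim_n(\tfrac nt G_{n/t})^n$;
- both halves of the generator criterion;
- the equivalence between the invariance of $C$ and that of $\{x\le1\}$.

This whole list is replaced by the first three implications of our cycle.
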